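\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Se}{\mathbf{Semigp}}
\newcommand{\Mo}{\mathbf{Monoid}}
\newcommand{\Gp}{\mathbf{Group}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\word}[1]{[\![#1]\!]}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\cn}{\triangleright}

\title{The structure of representable semigroup-valued functors}
\author{Claude}
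\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representable functor from semigroups, monoids or groups to semigroups
amounts to a coassociative homomorphism $\beta:M\to M\sqcup M$. Those
that have a counit were determined by Kan for groups, and by Bergman and
Hausknecht for monoids. The latter authors left open the case of
semigroups, in which Bergman later found the final object.

We solve this problem. The category of all cosemigroups in semigroups is
equivalent to the category of factorizations of explicit homomorphisms
$U(D)\to\Pi(D)$, where $D$ ranges over certain combinatorial systems. In
particular, every representable functor from semigroups to semigroups is
cut out by equations in a product of functors from one countable list.

On monoids, we classify the ``strict'' representable semigroup-valued
functors, and show that every representable semigroup-valued functor has
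a strict subfunctor containing all products. On groups we describe all
cosemigroups; the products of three factors always form a Rees matrix
semigroup over a direct power of the given group.

Both parts of a question of Bergman on generators and relations are
answered in the negative.
\end{abstract}

The classification for semigroups, Theorem~\ref{T.main}, is reached in
\S\S\ref{S.conv}--\ref{S.frames}. Monoids and groups are taken up in
\S\ref{S.monoids} and \S\ref{S.groups}. Applications and counterexamples
occupy \S\S\ref{S.laws}--\ref{S.sharp}.

\begin{center}\bf I. GENERAL RESULTS.\end{center}

\section{Conventions; syllables, blocks, and cosemigroups.}\label{S.conv}

Semigroups may be empty. We write $\sqcup$ for the coproduct (free
product). The copies of a monoid $M$ in its $n$-fold copower are numbered
$0,\dots,n-1$, and $u^{(i)}$ is the element $u\in M$ placed in copy $i$.
For $w\in M\sqcup M$, we write $w^{(ij)}$ for the result of moving copies
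$0,1$ to copies $i,j$, and similarly with more copies.

An element of a coproduct of monoids has a unique \emph{reduced} form: a
product of nonidentity elements of the factors, its \emph{syllables}, in
which neighbors come from different factors. Thus
\begin{equation}\label{x.sub}
\begin{minipage}[c]{.85\textwidth}
for submonoids $N_i\subseteq M_i$, the coproduct of the $N_i$ embeds in
that of the $M_i$, as the set of elements whose syllables lie in the $N_i$.
\end{minipage}
\end{equation}
If $u^{(i)}$ is a syllable of $w$, we call $u$ an \emph{$i$-syllable} of
$w$. An \emph{$\{i,i+1\}$-block} of $w$ is a maximal nonempty run of
consecutive syllables from copies $i$ and $i+1$.

A \emph{cosemigroup} in $\Mo$ is a monoid $M$ with a homomorphism
$\beta:M\to M\sqcup M$ that is coassociative:
$(\beta\sqcup\id)\beta=(\id\sqcup\beta)\beta$. It makes
$F(H)=\Hom(M,H)$ a semigroup for every monoid $H$; the value of $fg$ at
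$s$ is obtained from $\beta(s)$ by applying $f$ to the $0$-syllables and
$g$ to the $1$-syllables. Products of $n$ factors are given in the same
way by the iterated co-operation $\beta_n$, with values in the $n$-fold
copower; $\beta_1=\id$ and $\beta_2=\beta$. The same definitions apply
in $\Se$ and $\Gp$. For each of these varieties $\mathbf C$, the category
$\Coalg(\mathbf C,\Se)$ of cosemigroups is dual to the category
$\Rep(\mathbf C,\Se)$ of representable functors, and these are the
functors $\mathbf C\to\Se$ that have left adjoints \cite{Freyd}.

A cosemigroup in $\Gp$ is a cosemigroup in $\Mo$ whose underlying monoid
is a group. A cosemigroup $S$ in $\Se$ becomes one in $\Mo$ when a new
identity element $1$ is adjoined. So we shall calculate in monoids, and
apply the results to the other two cases without comment.

For any homomorphism $\beta:M\to M\sqcup M$ we have submonoids
\begin{equation}\label{x.AB}
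A=\{a\mid\beta(a)=a^{(0)}\},\qquad B=\{b\mid\beta(b)=b^{(1)}\}.
\end{equation}
``By symmetry'' will refer to reversing the numbering of the copies. This
preserves coassociativity and interchanges $A$ and $B$.

\begin{lemma}\label{L.block}
Let $(M,\beta)$ be a cosemigroup and $s\in M$.

\textup{(i)} If $\beta(s)=c^{(0)}$ then $c\in A$, and if
$\beta(s)=c^{(1)}$ then $c\in B$.

\textup{(ii)} Every $\{i,i+1\}$-block of $\beta_n(s)$ $(0\le i<n-1)$ has
the form $\beta(u)^{(i,i+1)}$ with $u\in M$. In particular, if the block
is a single $i$-syllable then that syllable lies in $A$, and if it is a
single $(i+1)$-syllable then that syllable lies in $B$.
\end{lemma}

\begin{proof}
In the first case of (i), coassociativity at $s$ reads
$\beta(c)^{(01)}=c^{(0)}$; the second case is symmetric. For (ii),
$\beta_n(s)$ is obtained from $\beta_{n-1}(s)$ by applying $\beta$ in
copy $i$. Regard copies $i$ and $i+1$ together as one factor, and use
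\eqref{x.sub}.
\end{proof}

\section{Background; three word laws; overview of the
results.}\label{S.back}

Kan \cite{Kan} showed that a cosemigroup in $\Gp$ with a counit is free on
elements $x$ with $\beta(x)=x^{(0)}x^{(1)}$. Bergman and Hausknecht
\cite[\S20]{BH} showed that a cosemigroup in $\Mo$ with a counit is
generated by such elements $x$ and by elements $y$ with
$\beta(y)=y^{(1)}y^{(0)}$, subject only to relations $xy=1$ and $yx=1$.
Without a counit, the case of an infinite cyclic group is covered by
H.~Neumann's theorem on associative group words \cite{Neumann}; see also
\cite{Krstic}.

For cosemigroups in $\Se$ the classification problem is
\cite[Problem~21.7]{BH}. The closest earlier work that we know is
\cite[\S11]{B}. There Bergman computes the final cosemigroup $R$,
describes the cosemigroups lying over one idempotent of $R$, and asks
whether generators and relations for every cosemigroup can be found over
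the generators of $R$. His computation brings out the Rees matrix laws
\begin{equation}\label{x.rees}
(a,\,b,\,x)(a',\,b',\,x')=(a,\ b',\ x(a'b)^ix')\qquad(i\ge0),
\end{equation}
which are associative on $H^3$ for every semigroup $H$.

Two further phenomena have to be accounted for. The first appears in the
associative law
\begin{equation}\label{x.turnlaw}
(x,\,y,\,h)(x',\,y',\,h')=(xx',\ y'y,\ xh'y).
\end{equation}
To find the last coordinate of a long product, one goes through the
factors from left to right reading $x$, reads $h$ in the last factor
only, and comes back reading $y$. We shall call $h$ a \emph{turn}, and
$x$ and $y$ its \emph{labels}. The second appears in the law on $H^8$
\begin{equation}\label{x.declaw}
\begin{split}
(a,b,c,d,x,u,v,s)&(a',b',c',d',x',u',v',s')\\
&=(a,\ b',\ a,\ b',\ xa'bx',\ ua'dx',\ xc'bv',\ uc'dv').
\end{split}
\end{equation}
Here the last coordinate of a long product is computed like the
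coordinate $x$, except that $u,d$ replace $x,b$ in the first factor, and
$v,c$ replace $x,a$ in the last. We shall say that the turns $u$ and $v$
are \emph{decorated} by $d$ and $c$.

Our main point is that, for semigroups, nothing else can happen. Every
coordinate of every product is computed by sweeping back and forth across
the whole row of factors, following a Rees matrix rule during each sweep,
and making a decorated turn at each end (Theorem~\ref{T.path}). The labels
and turns form a system $D$ that we call a frame. From any frame we
construct a homomorphism of semigroups $j:U(D)\to\Pi(D)$, and the
cosemigroups with frame $D$ turn out to be exactly the factorizations of
$j$ (Theorem~\ref{T.main}). The proof starts from the two ways of
computing $\beta_3$, as do the counital results and the alternative
approach to $R$ mentioned at the end of \cite[\S11]{B}. That approach
records the copies in which the syllables lie; we keep the syllables
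themselves.

In a monoid, syllables can cancel, and $\beta$ can send nonidentity
elements to $1$. We show that the quotient of any cosemigroup by the
kernel of $\beta$ is nevertheless given by undecorated sweeps, and we
classify the cosemigroups of that kind (Theorems~\ref{T.quot}
and~\ref{T.monoid}). For groups we then account for the kernel as well
(Theorem~\ref{T.group}).

\section{Labels, turns, and paths.}\label{S.paths}

In this section $\beta:M\to M\sqcup M$ is any homomorphism of monoids. We
say that $c\in M$ \emph{lies over} an element $e\neq1$ of $A\cup B$ if
$\beta(c)=\beta(e)$. This forces $c\neq1$. For tuples, the phrase is
understood entry by entry.

\begin{definition}\label{D.label}
An element $x\ne1$ is a \emph{rising label}, and an element $y\neq1$ a
\emph{falling label}, if respectively
\begin{equation}\label{x.label}
\begin{aligned}
\beta(x)&=x^{(0)}w_x\,x^{(1)},&
w_x&=a_1^{(1)}b_1^{(0)}\cdots a_i^{(1)}b_i^{(0)},\\
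\beta(y)&=y^{(1)}w_y\,y^{(0)},&
w_y&=b_1^{(0)}a_1^{(1)}\cdots b_i^{(0)}a_i^{(1)},
\end{aligned}
\end{equation}
for some $i\ge0$, $a_k\in A\setminus\{1\}$ and $b_k\in B\setminus\{1\}$.
For such a label $z$ we call $|z|=i$ its \emph{index}, and put
$\va_z=(a_1,\dots,a_i)$, $\vb_z=(b_1,\dots,b_i)$. We count $1$ as a label
of both kinds, with $|1|=0$ and $w_1=1$. The sets of rising and of falling
labels are denoted $X$ and $Y$; so $X\cap Y=\{1\}$.

For $|z|$-tuples $\vc,\vd$, we write $w_z(\vc,\vd)$ for $w_z$ with each
$a_k$ replaced by $c_k$ and each $b_k$ by $d_k$.
\end{definition}

\begin{definition}\label{D.turn}
Let $x\in X$ and $y\in Y$. A \emph{left turn} with labels $(y,x)$ is an
element $u\neq1$ such that
\begin{equation}\label{x.left}
\beta(u)=y^{(1)}\,\omega(u)\,x^{(1)},\qquad
\omega(u)=w_y(\va_y,\vd^-)\ u^{(0)}\ w_x(\va_x,\vd^+),
\end{equation}
where $\vd^-,\vd^+$ lie over $\vb_y,\vb_x$. A \emph{right turn} with
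labels $(x,y)$ is an element $v\ne1$ such that
\begin{equation}\label{x.right}
\beta(v)=x^{(0)}\,\omega(v)\,y^{(0)},\qquad
\omega(v)=w_x(\vd^-,\vb_x)\ v^{(1)}\ w_y(\vd^+,\vb_y),
\end{equation}
where $\vd^-,\vd^+$ lie over $\va_x,\va_y$.

We write $(t^-,t^+)$ for the labels of a turn $t$, and call the tuples
$\vd^\pm=\vd^\pm(t)$ its \emph{decorations}. The tuples over which they
lie are written $\ve^\pm(t)$. The turn is \emph{plain} if
$\vd^\pm(t)=\ve^\pm(t)$.
\end{definition}

An element can be both a left and a right turn, and we then regard these
as two different turns. Thus a turn has a \emph{side} $\epsilon(t)$, which
is $0$ for left and $1$ for right. The words in \eqref{x.left} and
\eqref{x.right} are reduced once labels $1$ are dropped, and $\omega(t)$
begins and ends in copy $\epsilon(t)$. So a turn determines its labels and
decorations.

The left turns with labels $(1,1)$ are the elements of $A\setminus\{1\}$,
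and the right turns with those labels are the elements of
$B\setminus\{1\}$. Each label $z\neq1$ is both a plain left turn $z_L$ and
a plain right turn $z_R$. For $x$ rising and $y$ falling,
\begin{equation}\label{x.LR}
x_L,\ x_R,\ y_R,\ y_L\quad\text{have labels}\quad
(1,x),\ (x,1),\ (1,y),\ (y,1).
\end{equation}

\begin{definition}\label{D.path}
A \emph{path} is a sequence $p=(t_1,\dots,t_n)$ of turns $(n\ge0)$, on
alternating sides, with $t_1^-=1=t_n^+$ and $t_k^+=t_{k+1}^-$ for
$1\le k<n$. Writing $z_k$ for this common label, we define the
\emph{word} of $p$ to be
\begin{equation}\label{x.word}
\word{p}=t_1^{(\epsilon(t_1))}\,W_1\,t_2^{(\epsilon(t_2))}\cdots
W_{n-1}\,t_n^{(\epsilon(t_n))}\ \in\ M\sqcup M,
\end{equation}
where
\[
W_k=\begin{cases}
w_{z_k}(\vd^-(t_{k+1}),\ \vd^+(t_k))&\text{if $t_k$ is a left turn,}\\
w_{z_k}(\vd^+(t_k),\ \vd^-(t_{k+1}))&\text{if $t_k$ is a right turn.}
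\end{cases}
\]
\end{definition}

The word \eqref{x.word} is reduced. Call an $i$-syllable $u$ $(i=0,1)$
\emph{essential} if $\beta(u)$ has an $i$-syllable. In \eqref{x.word} the
turns are essential, and the syllables of the $W_k$ are not. Hence
\begin{equation}\label{x.unique}
\text{a path is determined by its word.}
\end{equation}
Formulas \eqref{x.left} and \eqref{x.right} say that
$\beta(t)=\word{j(t)}$ for every turn $t$, where
\begin{equation}\label{x.j}
j(u)=((u^-)_R,\ u,\ (u^+)_R),\qquad j(v)=((v^-)_L,\ v,\ (v^+)_L)
\end{equation}
for $u$ left and $v$ right, the terms $1_L$ and $1_R$ being omitted.

\begin{lemma}\label{L.sweep}
For a path $p$ as above, let $\Omega_k$ be $\omega(t_k)^{(01)}$ if $t_k$
is a left turn, and $\omega(t_k)^{(12)}$ if it is a right turn. Then
\[
(\beta\sqcup\id)\word{p}\ =\
\Omega_1\,z_1^{(1)}\,\Omega_2\cdots z_{n-1}^{(1)}\,\Omega_n\ =\
(\id\sqcup\beta)\word{p}.
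\]
Hence $\beta$ is coassociative if it takes each member of some generating
set to the word of a path.
\end{lemma}

\begin{proof}
Put $z_0=z_n=1$ and $W_0=W_n=1$. If $t_k$ is a left turn,
$\beta\sqcup\id$ takes $t_k^{(0)}$ to $z_{k-1}^{(1)}\Omega_kz_k^{(1)}$. If
$t_k$ is a right turn, consider $W_{k-1}t_k^{(1)}W_k$. The map moves its
$1$-syllables to copy $2$, and takes each $0$-syllable, lying over some
$b\in B$, to $b^{(1)}$. The result is $\Omega_k$. This proves the first
equality, and the second follows by symmetry.
\end{proof}

\section{From coassociativity to paths.}\label{S.nec}

We now prove the converse, under a hypothesis that is automatic for
semigroups.

\begin{theorem}\label{T.path}
Let $(M,\beta)$ be a cosemigroup in $\Mo$ such that $\beta(u)\ne1$
whenever $u$ is a syllable of an element of $\beta(M)$. Then every
$\beta(s)$ is the word of a unique path.

In particular, a homomorphism of semigroups $\beta:S\to S\sqcup S$ is
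coassociative if and only if all its values are words of paths.
\end{theorem}

\begin{proof}
We may assume $w=\beta(s)\neq1$. Let
$T=(\beta\sqcup\id)w=(\id\sqcup\beta)w$. By hypothesis there is no
cancellation in either computation of $T$. Therefore
\begin{equation}\label{x.read}
\begin{minipage}[c]{.85\textwidth}
as $u$ runs in order through the $0$-syllables of $w$, the $0$-syllables
of $T$ are the $u$, and its $\{0,1\}$-blocks are the $\beta(u)^{(01)}$;
as $v$ runs through the $1$-syllables of $w$, the $2$-syllables of $T$
are the $v$, and its $\{1,2\}$-blocks are the $\beta(v)^{(12)}$.
\end{minipage}
\end{equation}

\emph{Step 1. The essential syllables of $w$ are turns.}
By symmetry it is enough to treat an essential $0$-syllable $u$. A
$1$-syllable of $\beta(u)$ standing between two $0$-syllables is a
$\{1,2\}$-block of $T$, so it lies in $A$ by Lemma~\ref{L.block}. Thus
\[
\beta(u)=y^{(1)}\,\omega\,x^{(1)},\qquad
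\omega=u_1^{(0)}a_1^{(1)}u_2^{(0)}\cdots a_{k-1}^{(1)}u_k^{(0)},
\]
with $k\ge1$, $\omega$ reduced, $a_i\in A$, and $x,y\in M$ possibly equal
to $1$. Coassociativity at $u$ says that
\begin{equation}\label{x.atu}
y^{(2)}\beta(u_1)^{(01)}a_1^{(2)}\cdots
a_{k-1}^{(2)}\beta(u_k)^{(01)}x^{(2)}
\ =\ \beta(y)^{(12)}\,\omega^{(01)}\,\beta(x)^{(12)}.
\end{equation}
There is again no cancellation on either side. The right side has
$0$-syllables, and has no $2$-syllable between two of them. So exactly one
of the $u_i$, say $u_h$, is essential. Denote it by $u'$.

By \eqref{x.read}, the list of $0$-syllables of $w$ is the concatenation
of the lists of $0$-syllables of the $\beta(u)$, as $u$ runs through the
essential $0$-syllables of $w$. Strike out the inessential entries. What
remains is, on the one hand, the list of these $u$, and on the other, the
list of the corresponding $u'$. Hence $u'=u$ in every case.

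For $i\ne h$, Lemma~\ref{L.block}(i) shows that $u_i$ lies over some
$b_i\in B\setminus\{1\}$. Since $\beta(u_h)=\beta(u)$, comparing the parts
of \eqref{x.atu} after the last $0$-syllable and before the first gives
\begin{align*}
\beta(x)&=x^{(0)}\,a_h^{(1)}b_{h+1}^{(0)}\cdots
a_{k-1}^{(1)}b_k^{(0)}\,x^{(1)},\\
\beta(y)&=y^{(1)}\,b_1^{(0)}a_1^{(1)}\cdots
b_{h-1}^{(0)}a_{h-1}^{(1)}\,y^{(0)}.
\end{align*}
If $x=1$ the first equation forces $h=k$, and if $y=1$ the second forces
$h=1$. So in all cases $x\in X$, $y\in Y$, and $u$ is a left turn with
labels $(y,x)$ and decorations $(u_1,\dots,u_{h-1})$,
$(u_{h+1},\dots,u_k)$.

\emph{Step 2. These turns fit together.}
Disregarding the $1$-syllables of $T$, divide the other syllables into
maximal runs from copy $0$ and from copy $2$. Let $\Omega_k$ be the
segment of $T$ from the first to the last syllable of the $k$-th run.
Then
\[
T=z_0^{(1)}\,\Omega_1\,z_1^{(1)}\cdots\Omega_n\,z_n^{(1)},
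\]
with $n\ge1$ and $z_k\in M$ possibly equal to $1$. If the $k$-th run is
from copy $0$, then $z_{k-1}^{(1)}\Omega_kz_k^{(1)}$ is a $\{0,1\}$-block
containing a $0$-syllable. By \eqref{x.read} and Step~1, it equals
$\beta(t_k)^{(01)}$ for a left turn $t_k$. This turn has labels
$(z_{k-1},z_k)$, and $\Omega_k=\omega(t_k)^{(01)}$. A run from copy $2$
likewise gives a right turn $t_k$ with labels $(z_{k-1},z_k)$ and
$\Omega_k=\omega(t_k)^{(12)}$.

Suppose $z_0\ne1$. Then $z_0^{(1)}$ is by itself a $\{1,2\}$-block or a
$\{0,1\}$-block, so $z_0\in A\cup B$. This is impossible for a label other
than $1$. Hence $z_0=1$, and likewise $z_n=1$. So $p=(t_1,\dots,t_n)$ is a
path.

By Lemma~\ref{L.sweep}, both $\beta\sqcup\id$ and $\id\sqcup\beta$ take
$\word{p}$ to $T$. No syllable of $\word{p}$ is sent to $1$ by $\beta$, so
\eqref{x.read} holds with $\word{p}$ in place of $w$. Thus $w$ and
$\word{p}$ have the same list of $0$-syllables and the same list of
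$1$-syllables. Applying $\id\sqcup\beta$, we see that each begins with a
$0$-syllable exactly when $T$ does. Hence $w=\word{p}$. Uniqueness is
\eqref{x.unique}, and the final assertion now follows from
Lemma~\ref{L.sweep}.
\end{proof}

\section{Frames, and the category $\Coalg(\Se,\Se)$.}\label{S.frames}

Labels and turns were defined in terms of $\beta$. To obtain a
classification, we must say which systems of labels and turns occur, and
how a cosemigroup is built on a given one.

\begin{definition}\label{D.frame}
A \emph{frame} $D$ consists of the following data.
\begin{itemize}
\item[(a)] Sets $X$ and $Y$ of \emph{labels}, with $X\cap Y=\{1\}$.
\item[(b)] Disjoint sets of \emph{left} and \emph{right turns}. Each turn
$t$ has a pair of labels $(t^-,t^+)$, lying in $Y\times X$ for a left
turn, and in $X\times Y$ for a right turn.
\item[(c)] An associative partial product. For turns $t,t'$ on the same
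side with $t^+=1=t'^-$, it gives a turn $tt'$ on that side with labels
$(t^-,t'^+)$. We write $A_D$ and $B_D$ for the semigroups of left and of
right turns with labels $(1,1)$.
\item[(d)] For each label $z\ne1$, a left turn $z_L$ and a right turn
$z_R$, with labels as in \eqref{x.LR}.
\item[(e)] For each label $z$, an integer $|z|\geq0$ and $|z|$-tuples
$\va_z$ from $A_D$ and $\vb_z$ from $B_D$, where $|1|=0$.
\end{itemize}
A \emph{morphism} of frames is a map on labels and turns that preserves
all these data, and takes no label other than $1$ to $1$.
\end{definition}

Paths in a frame are defined as in Definition~\ref{D.path}. Let $\Pi(D)$
be the set of nonempty paths. Two paths are multiplied by concatenating
them and, if the two turns at the junction are on the same side, replacing
these by their product. By (c), this makes $\Pi(D)$ a semigroup.

As before, $\ve^\pm(t)$ denotes $\vb_{t^\pm}$ for a left turn and
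$\va_{t^\pm}$ for a right turn; its entries are $e^\pm_k(t)$. Let $U(D)$
be the semigroup with generators $[t]$ and $[t]^\pm_k$, for all turns $t$
and $1\le k\le|t^\pm|$, and relations
\begin{gather}
[t][t']=[tt'],\qquad [tt']^-_k=[t]^-_k,\qquad [tt']^+_k=[t']^+_k,
\label{x.U1}\\
[z_L]=[z_R],\qquad [t]^\pm_k=[e^\pm_k(t)]\quad\text{for }t=z_L,\,z_R.
\label{x.U2}
\end{gather}
Send $[t]$ to the path $j(t)$ of \eqref{x.j}, and $[t]^\pm_k$ to the
one-term path $(e^\pm_k(t))$. One has $j(t)j(t')=j(tt')$,
$j(x_L)=(x_L,x_R)=j(x_R)$ and $j(y_L)=(y_R,y_L)=j(y_R)$, and the other
relations are plainly respected. So we get a homomorphism
\[
j:U(D)\to\Pi(D).
\]

\begin{definition}\label{D.fact}
A \emph{factorization} $(D,S,\iota,\pi)$ is a frame $D$, a semigroup $S$,
and homomorphisms
\[
U(D)\xrightarrow{\ \iota\ }S\xrightarrow{\ \pi\ }\Pi(D)
\qquad\text{with}\quad\pi\iota=j.
\]
A morphism to $(D',S',\iota',\pi')$ is a morphism of frames $f:D\to D'$
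together with a homomorphism $g:S\to S'$ such that $g\iota=\iota'U(f)$ and
$\pi'g=\Pi(f)\pi$.
\end{definition}

Given a factorization, we interpret the word \eqref{x.word} of
$p\in\Pi(D)$ in $S\sqcup S$ by reading $t$ as $\iota[t]$, and
$\vd^\pm(t)$ as $(\iota[t]^\pm_k)_k$.

\begin{theorem}\label{T.main}
For every factorization $(D,S,\iota,\pi)$, the formula
\begin{equation}\label{x.beta}
\beta(s)=\word{\pi(s)}
\end{equation}
makes $S$ a cosemigroup. This construction is an equivalence from the
category of factorizations to $\Coalg(\Se,\Se)$, and hence a duality with
$\Rep(\Se,\Se)$.
\end{theorem}

\begin{proof}
\emph{Each factorization gives a cosemigroup.}
By \eqref{x.U1}, the map $p\mapsto\word{p}$ is a homomorphism, and hence
so is $\beta$. We have $\beta(\iota[t])=\word{j(t)}$. This shows first
that $A_D$ and $B_D$ are carried into the sets $A$ and $B$ of
\eqref{x.AB}. Next, $\iota[t]^\pm_k$ lies over $\iota[e^\pm_k(t)]$, since
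these have the same image under $\pi$. Using \eqref{x.U2}, the same
formula now shows that $\iota[z_L]$ satisfies \eqref{x.label}, and that
$\iota[t]$ satisfies \eqref{x.left} or \eqref{x.right} with decorations
$(\iota[t]^\pm_k)_k$. So the labels, turns and paths of $D$ go to labels,
turns and paths of $(S,\beta)$ in the sense of \S\ref{S.paths}, and the
two meanings of $\word{p}$ agree. By Lemma~\ref{L.sweep}, $\beta$ is
coassociative.

\emph{The cosemigroup determines the factorization.}
We claim that the maps on turns and labels just found are bijective. The
path $j(t)$ has $t$ as its only term on the side of $t$. So
$t\mapsto\iota[t]$ is one-to-one on each side, and it follows that
$z\mapsto\iota[z_L]$ is one-to-one. If $s$ is a left turn of $(S,\beta)$,
it is an essential $0$-syllable of $\beta(s)=\word{\pi(s)}$, so
$s=\iota[u]$ for a left turn $u$ of $\pi(s)$. Right turns are symmetric.

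If $s\neq1$ is a rising label, then $\beta(s)$ has just two essential
syllables, $s^{(0)}$ and $s^{(1)}$. So $\pi(s)=(u,v)$ with
$\iota[u]=\iota[v]=s$. Then $j(v)=\pi(s)=(u,v)$, which means that $u=x_L$
for some $x\in X\setminus\{1\}$. Falling labels are symmetric, and the
claim is proved. The remaining data of $D$ are now read off from the
multiplication of $S$ and from \eqref{x.label}; the $\iota[t]^\pm_k$ are
the decorations; and $\pi$ is determined by \eqref{x.unique}.

\emph{Every cosemigroup arises.}
Given $(S,\beta)$, take its labels and turns. If $t,t'$ are on the same
side and $t^+=1=t'^-$, then multiplying the formulas for $\beta(t)$ and
$\beta(t')$ shows that their product in $S$ is a turn on that side, with
labels $(t^-,t'^+)$ and decorations $\vd^-(t)$, $\vd^+(t')$. So we have a
frame $D$. As $z_L$ and $z_R$ are plain, sending the generators of $U(D)$
to the turns and their decorations defines $\iota:U(D)\to S$. The map
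$p\mapsto\word{p}$ is a one-to-one homomorphism $\Pi(D)\to S\sqcup S$,
whose image contains $\beta(S)$ by Theorem~\ref{T.path}. Hence
\eqref{x.beta} defines a homomorphism $\pi$. For each generator $r$ of
$U(D)$ we have $\beta(\iota r)=\word{j(r)}$, so $\pi\iota=j$.

\emph{Morphisms.}
If $(f,g)$ is a morphism of factorizations, \eqref{x.beta} shows that $g$
respects $\beta$; and $g$ determines $f$, since $\iota'$ is one-to-one on
the turns of each side. Conversely, let $g$ be a morphism of cosemigroups.
In $\Se$, the map $g\sqcup g$ takes a reduced word to a reduced word,
syllable by syllable. Hence $g$ preserves
\eqref{x.label}--\eqref{x.right} and \eqref{x.word}. It therefore induces
a morphism of frames $f$ such that $(f,g)$ is a morphism of
factorizations.
\end{proof}

Thus one obtains all cosemigroups as follows. Choose any frame $D$. Adjoin
to $U(D)$ any set of new generators, and assign an arbitrary path to each.
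Then impose any set of relations that hold in $\Pi(D)$. No coassociativity
condition is left to check.

\begin{corollary}\label{C.inj}
The cosemigroups in $\Se$ with one-to-one co-operation are, up to
isomorphism, the semigroups $S$ with $j(U(D))\subseteq S\subseteq\Pi(D)$
for some frame $D$.
\end{corollary}

\begin{proof}
By \eqref{x.unique}, $\beta$ and $\pi$ have the same kernel congruence.
\end{proof}

\section{Cosemigroups in $\Mo$.}\label{S.monoids}

Call a cosemigroup in $\Mo$ \emph{strict} if every $\beta(s)$ is the word
of a path of plain turns. This is equivalent to the condition
\begin{equation}\label{x.strict}
\begin{minipage}[c]{.85\textwidth}
in every $\beta(s)$, the inessential $0$-syllables lie in $B$, and the
inessential $1$-syllables lie in $A$.
\end{minipage}
\end{equation}
Indeed, \eqref{x.strict} implies the hypothesis of Theorem~\ref{T.path},
and then says that the decorations occurring in the paths are plain. The
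converse is clear. The next result shows how close an arbitrary
cosemigroup is to a strict one.

\begin{theorem}\label{T.quot}
Let $(M,\beta)$ be any cosemigroup in $\Mo$, and let $N$ be the quotient
of $M$ by the kernel congruence of $\beta$. Then $N$ is a strict
cosemigroup. Thus every representable functor $F:\Mo\to\Se$ has a
subfunctor, represented by a strict cosemigroup, that contains all
products $fg$.
\end{theorem}

\begin{proof}
Write $\beta=\delta q$, with $q:M\to N$ the quotient map and $\delta$
one-to-one, and put $\beta^N=(q\sqcup q)\delta$. Then
$\beta^Nq=(q\sqcup q)\beta$, so $\beta^N$ is coassociative. Moreover
\begin{equation}\label{x.four}
(\delta\sqcup\delta)\,\beta^Nq=\beta_4,
\end{equation}
and $\delta\sqcup\delta$ is one-to-one. Hence, if $q(u)$ is a $0$-syllable
of $\beta^N(q(s))$, then $\beta(u)^{(01)}$ is a $\{0,1\}$-block of
$\beta_4(s)$.

If $\beta(u)$ has no $0$-syllable, then $\beta(u)=b^{(1)}=\beta(b)$ with
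$b\in B$. So $q(u)=q(b)$, and $\beta^N(q(u))=q(u)^{(1)}$. Otherwise write
$\beta(u)=y^{(1)}\omega\,x^{(1)}$, where $\omega$ begins and ends with
$0$-syllables. The $1$-syllables of $\omega$ are $\{1,2\}$-blocks of
$\beta_4(s)$, so they lie in $A$. Therefore
\[
\beta_4(u)=(\id\sqcup\beta_3)\beta(u)
=\beta_3(y)^{(123)}\,\omega^{(01)}\,\beta_3(x)^{(123)}
\]
has a $0$-syllable. By \eqref{x.four}, so does $\beta^N(q(u))$; that is,
$q(u)$ is essential. This and the symmetric argument give
\eqref{x.strict} for $N$. Finally, a product in $\Hom(M,H)$ factors
through $\beta$, hence through $q$.
\end{proof}

To classify the strict cosemigroups, we need frames in which labels can
cancel.

\begin{definition}\label{D.mframe}
A \emph{monoid frame} $D$ has labels and turns as in
Definition~\ref{D.frame}(a),(b), and a relation
${\cn}\subseteq(X\times Y)\cup(Y\times X)$ such that $1\cn1$, and such
that $z\cn z'\cn z''$ implies $z=z''$. (So $1$ is related to no other
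label.) It also has the following data.
\begin{itemize}
\item[(c$'$)] An associative partial product as in (c), now defined for
turns on the same side with $t^+\cn t'^-$. For each side, and each pair of
labels $z\cn z'$ of the kind allowed on that side, there is a
distinguished \emph{trivial} turn with labels $(z,z')$, which acts as an
identity in every product in which it occurs. Thus $A_D$ and $B_D$ are
monoids; their identity elements are written $1_L$ and $1_R$.
\item[(d$'$)] Turns $z_L,z_R$ as in (d), such that $z_Lz'_L$ and $z_Rz'_R$
are trivial whenever $z\cn z'$.
\item[(e$'$)] Tuples $\va_z,\vb_z$ as in (e), with nontrivial entries,
such that the words $w_z\in B_D\sqcup A_D$ of \eqref{x.label} satisfy
$w_zw_{z'}=1$ whenever $z\cn z'$.
\end{itemize}
\end{definition}

A \emph{string} is a sequence of turns $(t_1,\dots,t_n)$, $n\ge0$, with
$t_1^-=1=t_n^+$, such that $t_k^+=t_{k+1}^-$ when $t_k,t_{k+1}$ are on
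different sides, and $t_k^+\cn t_{k+1}^-$ when they are on the same side.
A \emph{reduction} replaces two neighbors on the same side by their
product, or deletes a trivial turn. The irreducible strings are the paths
of nontrivial turns. We denote the set of these, including the empty path,
by $\Pi(D)$.

Let $U(D)$ now be the monoid with generators $[t]$ and relations
\[
[t][t']=[tt'],\qquad [z_L]=[z_R],\qquad [t]=1\quad\text{for $t$ trivial}.
\]
The word of a string is the element of $U(D)\sqcup U(D)$ given by
\eqref{x.word}, with $W_k=w_{t_k^+}$ when $t_k,t_{k+1}$ are on different
sides, and $W_k=1$ otherwise.

\begin{lemma}\label{L.reduce}
A reduction takes a string to a string with the same word, and every
string reduces to a unique path. Hence concatenation followed by reduction
makes $\Pi(D)$ a monoid, on which $p\mapsto\word{p}$ is a homomorphism.
Formula \eqref{x.j} defines a homomorphism $j:U(D)\to\Pi(D)$.
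\end{lemma}

\begin{proof}
For products the first assertion is clear. Consider deleting a trivial
turn $e$, with labels $z\cn z'$, that stands between $t$ and $t'$. If $t$
is on the other side from $e$, then $t^+=z$. If it is on the same side,
then $t^+\cn z\cn z'$, so $t^+=z'$. Likewise $t'^-=z'$ if $t'$ is on the
other side, and $t'^-=z$ if it is on the same side. There are four cases:
\[
\begin{array}{cc|c|c}
t&t'&\text{labels after deletion}&\text{word between $t$ and $t'$ before}\\
\hline
\text{other}&\text{other}&t^+=z\cn z'=t'^-&w_zw_{z'}=1\\
\text{other}&\text{same}&t^+=z=t'^-&w_z\\
\text{same}&\text{other}&t^+=z'=t'^-&w_{z'}\\
\text{same}&\text{same}&t^+\cn z=t'^-&1
\end{array}
\]
Each gives a string with the same word. If $e$ is at an end of the string,
all the labels concerned are $1$, and the conclusion is the same.

Reductions shorten strings. Two reductions at disjoint places commute, two
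overlapping products are reconciled by associativity, and multiplying a
trivial turn into a neighbor has the same effect as deleting it. By
induction on length (Newman's lemma \cite{Newman}), the irreducible form
is unique.

Finally, read \eqref{x.j} as defining three-term strings. If $u,u'$ are
left turns with $u^+\cn u'^-$, then the two middle terms of $j(u)j(u')$
have trivial product by (d$'$), and the string reduces to $j(uu')$. If $u$
is trivial, then $j(u)$ reduces to the empty path, again by (d$'$). The
same holds for right turns, and $j(z_L)=j(z_R)$ as before.
\end{proof}

Factorizations of $j$ through a monoid, and isomorphisms between them, are
defined as in Definition~\ref{D.fact}.

\begin{theorem}\label{T.monoid}
Formula \eqref{x.beta} gives a bijection between the isomorphism classes
of factorizations $U(D)\to M\to\Pi(D)$, with $D$ a monoid frame, and the
isomorphism classes of strict cosemigroups in $\Mo$.
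\end{theorem}

\begin{proof}
Given a factorization, $\beta$ is a homomorphism by Lemma~\ref{L.reduce}.
For nontrivial $t$, the path $j(t)$ has $t$ as its only term on the side
of $t$. So $\iota[t]\ne1$, and $\iota$ separates the nontrivial turns on
each side. The first two parts of the proof of Theorem~\ref{T.main} now
apply, with all decorations plain. They show that $(M,\beta)$ is a strict
cosemigroup, whose labels and turns correspond bijectively to the labels
and nontrivial turns of $D$, and which determines $\iota$ and $\pi$.

It also determines $\cn$. For if $x\cn y$, then
$\iota[x_L]\,\iota[y_L]=1$ by (d$'$). If $x,y\neq1$ and $x\cn y$ fails,
then $\pi$ takes this product to the nonempty path $(x_L,x_Ry_R,y_L)$.
Pairs $(y,x)$ are symmetric.

Conversely, let $(M,\beta)$ be strict. For
$(z,z')\in(X\times Y)\cup(Y\times X)$, let $z\cn z'$ mean that $zz'=1$.
This relation has the required properties, since $zz'=1=z'z''$ implies
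$z=z''$. We claim that $z\cn z'$ implies $w_zw_{z'}=1$. By symmetry, take
$xy=1$. Then
\[
1=\beta(xy)=x^{(0)}\,w_xw_y\,y^{(0)},
\]
so $w_xw_y$ has no $1$-syllable. A product of two reduced words is reduced
by cancelling pairs of syllables at the junction, and then merging at most
one more pair into a nonidentity syllable. Here $w_x$ is empty or begins
with a $1$-syllable, and $w_y$ is empty or ends with one. So both must
cancel completely, proving the claim.

It follows that $u=1$ satisfies
\begin{equation}\label{x.plain}
\beta(u)=y^{(1)}\,w_y\,u^{(0)}\,w_x\,x^{(1)}
\end{equation}
when $y\cn x$; and sending copy $0$ to $1$ shows that it does so only
then. Take as left turns with labels $(y,x)$ the solutions of
\eqref{x.plain}, the solution $1$ being the trivial turn. Define right
turns symmetrically. By the claim, the product in $M$ of turns on the same
side with $t^+\cn t'^-$ is a turn with labels $(t^-,t'^+)$. So we have a
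monoid frame $D$ and a homomorphism $\iota:U(D)\to M$. By strictness and
\eqref{x.unique}, formula \eqref{x.beta} defines a homomorphism $\pi$, and
$\pi\iota=j$ since $\beta(t)=\word{j(t)}$. All these constructions respect
isomorphisms.
\end{proof}

We need one more fact about cosemigroups that need not be strict. Since
$\beta_n=(\id\sqcup\beta_{n-2}\sqcup\id)\beta_3$, it describes how a
product depends on all of its factors other than the first and the last.

\begin{proposition}\label{P.middle}
Let $(M,\beta)$ be any cosemigroup in $\Mo$, and $m$ a $1$-syllable of
some $\beta_3(s)$. Then either $m\in A\cup B$, or $\beta(m)$ is
$m^{(0)}Vm^{(1)}$ or $m^{(1)}Vm^{(0)}$ for some $V\in B\sqcup A$. In the
last two cases there are $a\in A$ and $b\in B$ with $amb\in X$ or
$bma\in Y$, respectively.
\end{proposition}

\begin{proof}
Unless $m$ has a neighbor in copy $0$ and a neighbor in copy $2$, it lies
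in $A\cup B$ by Lemma~\ref{L.block}. By symmetry, suppose that it is
preceded by a $0$-syllable and followed by a $2$-syllable. By the same
lemma, the $\{0,1\}$-block ending with $m$ is an element
$y^{(1)}\omega\,m^{(1)}$ of $\beta(M)$, where $\omega\in M\sqcup A$ begins
and ends with $0$-syllables. Putting $g=(\beta\sqcup\id)\omega$, we get
\[
y^{(2)}\,g\,m^{(2)}=\beta(y)^{(12)}\,\omega^{(01)}\,\beta(m)^{(12)}.
\]
In particular $g$ has a $0$-syllable. By \eqref{x.sub}, the $2$-syllables
of $g$ lie in $A$, and its $\{0,1\}$-blocks lie in $\beta(M)$; those
without a $0$-syllable are therefore of the form $b^{(1)}$ with $b\in B$.
Comparing the parts after the last $0$-syllable, we find
\[
\beta(m)=c^{(0)}V'm^{(1)}\qquad(c\in M,\ V'\in B\sqcup A).
\]
The same argument for the $\{1,2\}$-block beginning with $m$, comparing
the parts before the first $2$-syllable, gives
$\beta(m)=m^{(0)}V''d^{(1)}$ with $d\in M$ and $V''\in B\sqcup A$.

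Each element of $M\sqcup M$ is uniquely $r^{(0)}Wr'^{(1)}$, where
$r,r'\in M$, and $W$ is a reduced word that is empty or begins in copy $1$
and ends in copy $0$. Write $V'$ and $V''$ in this way and compare our two
expressions. We obtain $\beta(m)=(mb)^{(0)}W(am)^{(1)}$ with $a\in A$,
$b\in B$ and $W\in B\sqcup A$. This has the asserted form, and $x=amb$
satisfies $\beta(x)=x^{(0)}Wx^{(1)}$.
\end{proof}

\section{Cosemigroups in $\Gp$.}\label{S.groups}

Let $A$ and $B$ be groups and $Z$ a set. For each $x\in Z$ choose a word
$w_x$ as in the first line of \eqref{x.label}. Then \eqref{x.AB} and
\eqref{x.label} define a co-operation on
$\Gamma=A\sqcup\langle Z\rangle\sqcup B$, where $\langle Z\rangle$ is the
free group. The functor it represents takes $G$ to
$\Hom(A,G)\times G^Z\times\Hom(B,G)$, with multiplication
\[
(\varphi,\,g,\,\psi)(\varphi',\,g',\,\psi')
=(\varphi,\ g\,P(\psi,\varphi')\,g',\ \psi'),
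\]
where $P(\psi,\varphi')_x=\varphi'(a_1)\psi(b_1)\cdots
\varphi'(a_i)\psi(b_i)$ is the value of $w_x$. This is a Rees matrix
semigroup over $G^Z$ \cite{CP}. We call $\Gamma$ a \emph{Rees
cosemigroup}.

In any group with a co-operation, inverting \eqref{x.label} shows that
$Y=X^{-1}$. We put $Z=X\setminus\{1\}$.

\begin{lemma}\label{L.sgroup}
Let $(M,\beta)$ be a strict cosemigroup in $\Gp$. Then the natural map
from $\Gamma=A\sqcup\langle Z\rangle\sqcup B$ to $M$ is an embedding,
$\beta$ is one-to-one on $\Gamma$, and there is a retraction
$r:M\to\Gamma$ with $\beta=\beta r$.
\end{lemma}

\begin{proof}
Let $D$ be the monoid frame of $M$. It suffices to show that the composite
$\sigma:\Gamma\to M\to\Pi(D)$ is bijective, for we can then take
$r=\sigma^{-1}\pi$.

If $u$ satisfies \eqref{x.plain}, then $y^{-1}ux^{-1}\in A$, as one sees
on applying $\beta$. So each turn is $t=t^-\kappa(t)\,t^+$, with
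$\kappa(t)$ in $A$ or $B$ according to its side. To a string
$(t_1,\dots,t_n)$ assign the element
\[
\kappa(t_1)\,\zeta_1\,\kappa(t_2)\cdots\zeta_{n-1}\,\kappa(t_n)\in\Gamma,
\]
where $\zeta_k$ is $t_k^+$, regarded in $\langle Z\rangle$, if
$t_k,t_{k+1}$ are on different sides, and is $1$ otherwise. We have
$\kappa(tt')=\kappa(t)\kappa(t')$, and $\kappa(t)=1$ for trivial $t$. The
table in the proof of Lemma~\ref{L.reduce}, with $z$ in place of $w_z$,
therefore shows that this element is unchanged by reductions. So we get a
homomorphism $\tau:\Pi(D)\to\Gamma$. On generators, $\tau\sigma=\id$. For
a path $p$, multiplying out shows that $\beta$ takes the image of
$\tau(p)$ in $M$ to $\word{p}$; so $\sigma\tau=\id$.
\end{proof}

Now let $\beta:M\to M\sqcup M$ be any homomorphism of groups, with kernel
$K$. Let $K_0$ and $K_1$ be the normal closures of $K^{(0)}$ and $K^{(1)}$
in $M\sqcup M$. By \eqref{x.sub}, these are the kernels of
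$\beta\sqcup\id$ and $\id\sqcup\beta$. Define three subgroups of $M$, each
containing $K$:
\begin{align*}
A'&=\{s\mid\beta(s)\in M\sqcup A,\ \ \beta(s)\equiv s^{(0)}\bmod K_0\},\\
B'&=\{s\mid\beta(s)\in B\sqcup M,\ \ \beta(s)\equiv s^{(1)}\bmod K_1\},\\
L&=\{s\mid\beta(s)\in K_0\cap K_1\}.
\end{align*}

\begin{theorem}\label{T.group}
The homomorphism $\beta$ is coassociative if and only if $M$ is generated
by $A'$, $B'$, $Z$ and $L$. In that case
\[
M/K\ =\ (L/K)\rtimes
\bigl((A'/K)\sqcup\langle Z\rangle\sqcup(B'/K)\bigr),
\]
$L=\ker\beta_3=\ker\beta_4$, and $M/L$ is a Rees cosemigroup.

Consequently, for every representable functor $F:\Gp\to\Se$, the products
of three elements of $F(G)$ form a Rees matrix semigroup over $G^Z$,
naturally in $G$.
\end{theorem}

\begin{proof}
The two sides of the coassociative law both take $s\in A'$ to
$\beta(s)^{(01)}$, both take $s\in B'$ to $\beta(s)^{(12)}$, and both take
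$s\in L$ to $1$. They agree on $Z$ by Lemma~\ref{L.sweep}. This proves
sufficiency.

Assume $\beta$ coassociative, and let $q:M\to N=M/K$ be the quotient map.
By Theorem~\ref{T.quot} and Lemma~\ref{L.sgroup}, $N$ retracts onto
$\Gamma=A_N\sqcup\langle Z_N\rangle\sqcup B_N$, where the subscript
indicates sets formed in $N$, and the retraction $r$ has kernel
$\ker\beta^N$. Since $\beta^N=\beta^Nr$ takes values in
$\Gamma\sqcup\Gamma$, the map $r$ is a morphism of cosemigroups. We
identify each ingredient in turn.

First, $q(A')=A_N$. The inclusion $\subseteq$ is clear. If $q(s)\in A_N$,
then $\beta_4(s)=\beta(s)^{(01)}$ by \eqref{x.four}. So the $1$-syllables
of $\beta(s)$ are $\{1,2\}$-blocks of $\beta_4(s)$, and lie in $A$. Hence
\[
(\beta\sqcup\id)\beta(s)=(\id\sqcup\beta)\beta(s)=\beta(s)^{(01)}
=(\beta\sqcup\id)s^{(0)},
\]
so $s\in A'$. By symmetry, $q(B')=B_N$.

Next, $\beta$, and hence $q$, is one-to-one on each of $A$, $B$ and $X$.
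So $q$ maps $Z$ one-to-one into $Z_N$, and $A\sqcup\langle Z\rangle\sqcup B$
embeds in $\Gamma$. It follows that the subgroup $\Gamma_0$ of $M$
generated by $A$, $Z$ and $B$ meets $K$ trivially. By
Proposition~\ref{P.middle},
\begin{equation}\label{x.mid}
\beta_3(M)\subseteq M\sqcup\Gamma_0\sqcup M.
\end{equation}
Each $x\in Z_N$ is a $1$-syllable of $\beta^N_3(x)$, so it lies in
$q(\Gamma_0)$ by \eqref{x.mid}. As $Z_N$ is a basis of a free factor of
$\Gamma$, this forces $x\in q(Z)$. Thus $q(Z)=Z_N$.

Finally, $\id\sqcup\beta\sqcup\id$ is one-to-one on the right side of
\eqref{x.mid}, so $\ker\beta_4=\ker\beta_3$. The latter is $L$ by
coassociativity, and the former is $q^{-1}(\ker r)$ by \eqref{x.four}.
This gives the semidirect decomposition, the assertion about generators,
and $M/L\cong\Gamma$.

A product of three elements of $\Hom(M,G)$ factors through $\beta_3$, so
it lies in the Rees matrix semigroup $\Hom(M/L,G)$. Conversely, every
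element of a Rees matrix semigroup over a group is a product of three of
its elements.
\end{proof}

\section{What remains open.}\label{S.open}

For monoids our results stop one step short of those for semigroups and
groups. Theorems~\ref{T.quot} and~\ref{T.monoid} determine the ideal
$\Hom(N,H)$ of $F(H)$, which contains all products. They do not classify
the ways of extending that ideal.

\begin{question}
Given a strict cosemigroup $N$ in $\Mo$, can the cosemigroups $M$ with
$M/\ker\beta\cong N$ be described as explicitly as in
Theorem~\ref{T.group}?
\end{question}

The last example in \S\ref{S.sharp} shows a difficulty that is absent for
groups. Also, Theorem~\ref{T.monoid} concerns isomorphism classes only. A
morphism of strict cosemigroups may send a syllable of some $w_x$ to $1$,
and then need not take labels to labels. It would be good to have a notion
of morphism of monoid frames that allows for this.

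\begin{center}\bf II. APPLICATIONS AND EXAMPLES.\end{center}

\section{A countable list of word laws; identities.}\label{S.laws}

The \emph{shape} of a nonempty path $(t_1,\dots,t_n)$ consists of the side
of $t_1$ and the sequence $(i_1,\dots,i_{n-1})$, where $i_k=|z_k|$ if
$z_k\ne1$, and $i_k=*$ if $z_k=1$.

For each shape $\sigma$, let $G_\sigma$ be the free semigroup on the
following finite set of symbols: $s$; $t_1,\dots,t_n$; and, for each $k$
with $i_k\ne*$, a symbol $z_k$ and the entries of four $i_k$-tuples
$\va_{z_k}$, $\vb_{z_k}$, $\vd^+(t_k)$, $\vd^-(t_{k+1})$. Define $\beta$
on these symbols by the formulas of \S\ref{S.paths} that their names call
for, and by $\beta(s)=\word{(t_1,\dots,t_n)}$. By Lemma~\ref{L.sweep},
$G_\sigma$ is a cosemigroup. It represents a functor $F_\sigma$ whose
value at $H$ is a finite power of the set $H$, with a multiplication given
by explicit words. For instance, \eqref{x.declaw} is the case where $t_1$
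is a left turn, $n=2$ and $i_1=1$.

\begin{theorem}\label{T.laws}
Every cosemigroup $S$ in $\Se$ is a homomorphic image of a coproduct of
cosemigroups $G_\sigma$, with one factor for each member of a given
generating set of $S$. Hence every representable functor $\Se\to\Se$ is a
subfunctor, defined by equations, of a product of functors $F_\sigma$; the
product can be taken finite if $S$ is finitely generated. Every finite
subset of $S$ lies in a subcosemigroup that is finitely generated as a
semigroup.
\end{theorem}

\begin{proof}
Let $s_0\in S$, and let $\sigma$ be the shape of its path. Send $s$ to
$s_0$, and the other generators of $G_\sigma$ to the corresponding turns,
labels and entries of tuples belonging to that path. This is a morphism of
cosemigroups $G_\sigma\to S$. Such morphisms combine into a morphism from
the coproduct semigroup, with its induced co-operation, and the image of
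that morphism is a subcosemigroup by \eqref{x.sub}. Applying this to a
generating set, or to a finite subset, gives the assertions.
\end{proof}

We can also determine the representable functors from $\Se$ to all its
proper subvarieties.

\begin{proposition}\label{P.ident}
Let $F:\Se\to\Se$ be represented by $S$, with frame $D$. If $D$ has a
label other than $1$, then some $F(H)$ contains a free semigroup of rank
$2$, so $F$ satisfies no nontrivial identity. Otherwise $F$ satisfies
$fgh=fh$; moreover $S$ retracts onto $A_D\sqcup B_D$, and $\beta$ is the
retraction followed by $a\mapsto a^{(0)}$, $b\mapsto b^{(1)}$.
\end{proposition}

\begin{proof}
Let $\nu(s)$ be the number of $k$ with $z_k\ne1$ in the path of $s$. This
is a homomorphism to the additive monoid of natural numbers. It is $0$ on
$A_D\cup B_D$, and $1$ on each label $z\ne1$. Let $H$ be the free monoid
on two letters, and for each letter $\xi$ define $f_\xi\in F(H)$ by
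$f_\xi(s)=\xi^{\nu(s)}$. By \eqref{x.label}, the product
$f_{\xi_1}\cdots f_{\xi_n}$ takes $z$ to $\xi_1\cdots\xi_n$ if $z$ is
rising, and to the reversed word if $z$ is falling. So the two $f_\xi$
generate a free semigroup.

If there is no such label, then $U(D)=\Pi(D)=A_D\sqcup B_D$. The
description of $S$ is Theorem~\ref{T.main}, and it gives
$\beta_3(s)=\beta(s)^{(02)}$.
\end{proof}

The case in which $B_D$ is also empty is the one described in
\cite[\S11]{B}.

\section{The final cosemigroup, and Bergman's question.}\label{S.final}

The category of frames has a final object $D_1$. Besides $1$, it has one
rising and one falling label of each index, and it has exactly one turn
for each side and each allowed pair of labels. Clearly
$(D_1,\Pi(D_1),j,\id)$ is the final factorization. So by
Theorem~\ref{T.main}, \emph{the final cosemigroup is the semigroup of
shapes}.

This semigroup is generated by the one-term left and right paths,
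$x_{00}$ and $x_{11}$, and the two-term paths $p_i$ and $q_i$ across the
rising and the falling label of index $i$. Formula \eqref{x.label} becomes
\[
\beta(p_i)=p_i^{(0)}\bigl(x_{00}^{(1)}x_{11}^{(0)}\bigr)^ip_i^{(1)},\qquad
\beta(q_i)=q_i^{(1)}\bigl(x_{11}^{(0)}x_{00}^{(1)}\bigr)^iq_i^{(0)}.
\]
We have recovered the cosemigroup $R$ of \cite[\S11]{B}, in the notation
used there.

Let $\Sigma=\{x_{00},x_{11},p_i,q_i\ (i\ge0)\}$. Near the end of that
section, Bergman asks whether every cosemigroup $S$ is generated by its
elements lying over $\Sigma$; and if so, whether it has a presentation all
of whose relations lie over $\Sigma$.

\begin{proposition}\label{P.question}
Both answers are negative. The second remains negative for cosemigroups
that are generated by elements lying over $\Sigma$.
\end{proposition}

\begin{proof}
The law \eqref{x.turnlaw} is represented by the free semigroup on $x,y,h$.
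Every generating set contains $h$, whose image in $R$ is
$p_0q_0\notin\Sigma$.

For the second assertion, let $\widehat S$ be free on $x,y,b,c$, with
\[
\beta(x)=x^{(0)}x^{(1)},\quad\beta(y)=y^{(1)}y^{(0)},\quad
\beta(b)=b^{(1)},\quad\beta(c)=c^{(1)}.
\]
We have $\beta(xby)=x^{(0)}(xby)^{(1)}y^{(0)}$, and similarly for $xcy$.
So $S=\langle x,y,b,c\mid xby=xcy\rangle$ is a quotient cosemigroup, and
its four generators lie over $\Sigma$. The function $\nu$ of the preceding
proof counts the letters $x$ and $y$. Elements over $\Sigma$ have
$\nu\le1$, and each element of $S$ with $\nu\le1$ has a unique preimage in
$\widehat S$.

Suppose $S$ had a presentation of the kind asked for. Lift its generators
to $\widehat S$ in any way. The two sides of each relation then lift to
the same element, so we obtain a homomorphic section $S\to\widehat S$. By
uniqueness of preimages it fixes $x,y,b,c$. This is impossible, since
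$xby\neq xcy$ in $\widehat S$.
\end{proof}

\section{Counits, and the kernels of the iterated
co-operations.}\label{S.sharp}

Let us see how the counital theorems fit in. Suppose that sending either
copy of $M$ to $1$ takes $\beta(s)$ to $s$. Then $\beta$ is one-to-one, so
$M$ is strict by Theorem~\ref{T.quot}, and $A=B=\{1\}$. If $M$ is a group,
Lemma~\ref{L.sgroup} gives $M=\langle Z\rangle$, which is Kan's theorem.

In general, applying the counit to \eqref{x.plain} and its mirror image
shows that every turn is the product of its two labels. Hence
\[
U(D)=\langle\,(X\cup Y)\setminus\{1\}\mid zz'=1\text{ for }z\cn z'\,\rangle.
\]
Applying it to \eqref{x.word} shows that $\iota:U(D)\to M$ is onto. Taking
the word of a path in $U(D)\sqcup U(D)$ and sending one copy to $1$ gives
a left inverse to $j$, so $\iota$ is also one-to-one. This is the
description of \cite[\S20]{BH}.

Without a counit, the kernel congruences of the $\beta_n$ form an
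ascending chain. The $n$-th consists of the equations satisfied by all
products of $n$ elements of the semigroups $F(H)$.

\begin{theorem}\label{T.234}
The kernel of $\beta_n$ is independent of $n$ for $n\ge2$ in $\Se$, for
$n\ge3$ in $\Gp$, and for $n\geq4$ in $\Mo$. None of these bounds can be
lowered.
\end{theorem}

\begin{proof}
For a cosemigroup $S$ in $\Se$, the quotient $S/\ker\beta=\pi(S)$ has
one-to-one co-operation by Corollary~\ref{C.inj}. All its iterated
co-operations are then one-to-one by \eqref{x.sub}, so
$\ker\beta_n\subseteq\ker\beta$ for all $n$. For a cosemigroup $M$ in
$\Mo$, the same reasoning applies to the image in $\Pi(D)$ of the strict
cosemigroup $N=M/\ker\beta$, and this image is $M/\ker\beta_4$ by
\eqref{x.four}. For groups, add Theorem~\ref{T.group}.

In \eqref{x.declaw} we have $\beta(a)=\beta(c)$, so the first bound is
sharp. For the second, take the free group on $k,l,s_0,s_1,\dots$, with
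$\beta(k)=\beta(l)=1$ and
\[
\beta(s_n)=s_{n+1}^{(0)}\ k^{(0)}l^{(1)}(k^{-1})^{(0)}(l^{-1})^{(1)}\
(s_{n+1}^{-1})^{(0)}.
\]
Both sides of the coassociative law are trivial, but $\beta$ is not. (Any
subcosemigroup containing $s_0$ contains every $s_n$, so the last
assertion of Theorem~\ref{T.laws} fails for groups.)

For the third, let $M$ be the monoid with generators $a,b,k,l$, $m,u,v,s$,
$m',u',v',s'$ and relations
\[
mb=m'b,\qquad am=am',\qquad ub=u'b,\qquad av=av'.
\]
Put $\beta(a)=a^{(0)}$, $\beta(b)=b^{(1)}$, $\beta(k)=\beta(l)=1$, and
\begin{align*}
\beta(m)&=(mb)^{(0)}(am)^{(1)},&
\beta(u)&=(ub)^{(0)}a^{(1)}k^{(0)}m^{(1)},\\
\beta(v)&=m^{(0)}l^{(1)}b^{(0)}(av)^{(1)},&
\beta(s)&=u^{(0)}l^{(1)}b^{(0)}a^{(1)}k^{(0)}v^{(1)},
\end{align*}
together with the same four formulas for $m',u',v',s'$. In the images of
$mb$, $am$, $ub$ and $av$, the letters $m,u,v$ occur only within these
four products, so $\beta$ respects the relations. Both sides of the
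coassociative law take
\begin{align*}
m&\mapsto(mb)^{(0)}(amb)^{(1)}(am)^{(2)},\\
u&\mapsto(ub)^{(0)}a^{(1)}k^{(0)}(mb)^{(1)}(am)^{(2)},\\
v&\mapsto(mb)^{(0)}(am)^{(1)}l^{(2)}b^{(1)}(av)^{(2)},\\
s&\mapsto(ub)^{(0)}a^{(1)}k^{(0)}\,m^{(1)}\,l^{(2)}b^{(1)}(av)^{(2)},
\end{align*}
and likewise for the primed letters. So $M$ is a cosemigroup. The reduced
words $\beta_3(s)$ and $\beta_3(s')$ agree except in their middle
syllables $m$ and $m'$. These are distinct, since both sides of each
relation have length $2$. But $\beta(m)=\beta(m')$, so
$\beta_4(s)=\beta_4(s')$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} G.~M. Bergman, \emph{Colimits of representable algebra-valued
functors}, Theory Appl. Categ. \textbf{20} (2008), 334--404;
arXiv:0711.0674.

\bibitem{BH} G.~M. Bergman and A.~O. Hausknecht, \emph{Cogroups and
Co-rings in Categories of Associative Rings}, Math. Surveys and Monographs
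\textbf{45}, Amer. Math. Soc., 1996.

\bibitem{CP} A.~H. Clifford and G.~B. Preston, \emph{The Algebraic Theory
of Semigroups}, vol.~I, Math. Surveys \textbf{7}, Amer. Math. Soc., 1961.

\bibitem{Freyd} P. Freyd, \emph{Algebra valued functors in general and
tensor products in particular}, Colloq. Math. \textbf{14} (1966), 89--106.

\bibitem{Kan} D.~M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat.
Mexicana (2) \textbf{3} (1958), 52--61.

\bibitem{Krstic} S. Krsti\'c, \emph{Two results on associativity of
composite operations in groups}, Publ. Inst. Math. (Beograd) (N.S.)
\textbf{33(47)} (1983), 123--131.

\bibitem{Neumann} H. Neumann, \emph{On a question of Kert\'esz}, Publ.
Math. Debrecen \textbf{8} (1961), 75--78.

\bibitem{Newman} M.~H.~A. Newman, \emph{On theories with a combinatorial
definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942),
223--243.

\end{thebibliography}

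\end{document}
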